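\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\ii{{\rm i}}
\def\e{{\rm e}}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\coinf{C_{\rm c}^\infty}
\def\one{\mathbf 1}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title{On the adiabatic limit of vacuum states without a mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum of a free Klein-Gordon field under a slow change of the metric, the electromagnetic potential and the mass. Drago and G\'erard proved that it converges to the final vacuum when there is a uniform mass gap. We remove the gap: it suffices that the time derivatives of the classical energy are bounded by the energy. This covers massless fields in a varying geometry, and we obtain the optimal error bound.

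Under an infrared condition we also prove convergence when a space-dependent mass is switched off, or a homogeneous mass is switched on. In contrast, switching on a space-dependent mass can make the two-point function diverge, even for a smooth monotone switching on Minkowski space. Hence the existence of a vacuum at each time does not imply the adiabatic theorem.
\end{abstract}
\maketitle

\section{Introduction}
Free quantum fields on two stationary backgrounds can be compared by joining the backgrounds through a time-dependent one and transporting states with the Cauchy evolution. This is the classical way to construct Hadamard states \cite{FNW}. The transported state depends on the interpolation. One expects this dependence to disappear in the \emph{adiabatic limit}, where the duration $T$ of the interpolation tends to infinity, and the initial vacuum to become the final one.

For a change of a spatially constant mass, this was studied by mode decomposition in \cite[App. D]{DHP} and \cite{DD}; see \cite{Dr} for later work on thermal states. The most general results we know of are due to Drago and G\'erard \cite{DG}. Their main theorem \cite[Thm. 3.4]{DG}, based on the method of \cite{ASY}, lets the metric, the potential and the mass vary. It requires a uniform mass gap $(P)$, and a set $(D)$ of operator and commutator bounds on the time derivatives of the spatial operator. They allow the initial or final mass to vanish when the equation is separable and the Laplacian has absolutely continuous spectrum \cite[Thm. 5.7]{DG}.

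The standard adiabatic theorems without a gap \cite{AE,Te} concern eigenprojections of a unitary dynamics, and \cite{KT} treats a massless field driven by moving sources on a fixed background. They do not apply here. Our dynamics is only symplectic, and the spectral subspaces to be followed correspond to two half-lines which touch at zero.

In the first part of this paper we remove the gap. Thm. \ref{main} assumes only that the first three time derivatives of the energy are bounded by the energy, as quadratic forms. For a minimally coupled field of constant mass, possibly zero, this holds for every variation of the metric with bounded time derivatives. The relative error at frequency $\omega$ is $O((1+T|\omega|)^{-1})$, which is optimal. In particular the rate $T^{-1}$ of the massive case persists for massless fields on $\rr^d$, $d\geq 3$.

In the second part we ask whether it is enough that the vacuum exists at each time. Thm. \ref{switch} reduces convergence to a single infrared bound, and verifies this bound when a mass is switched off or a homogeneous mass is switched on. It contains both \cite[Thm. 3.4]{DG} and \cite[Thm. 5.7]{DG}. Thm. \ref{counter} shows that the answer in general is negative. It gives a smooth monotone switching on Minkowski space for which the adiabatic limit does not exist, while the time-reversed switching leads to the vacuum.

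We never differentiate spectral projections. Instead we express the change of the vacuum covariance as an exact double time integral (Prop. \ref{identity}). Like Derezi\'nski and Siemssen \cite{DS}, we use the energy norm together with its dual, the vacuum norm lying between the two. Our results concern vacuum covariances; thermal states and the energy-norm estimate of \cite[Thm. 4.4]{DG} are not considered.

Sect. \ref{s2} describes the model and Sect. \ref{s3} contains the assumptions and results. Thm. \ref{main} is proved in Sect. \ref{s4}, and Thms. \ref{switch} and \ref{counter} in Sect. \ref{s5}.

\subsection{Notation}\leavevmode

- Sesquilinear forms are antilinear in the first argument, and $X(f)=X(f,f)$. A bounded form on a Hilbert space $\cE$ is identified with a map from $\cE$ to its anti-dual $\cE^*$.

- We set $I=[-1,1]$. Primes and superscripts $(k)$ denote time derivatives.

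- Nonnegative differential operators are identified with their Friedrichs extensions.

\section{Free quantized Klein-Gordon fields}\label{s2}
\subsection{The model}
Let $h_t$, $t\in I$, be a smooth family of complete, uniformly equivalent Riemannian metrics on a manifold $\Sigma$. Let $\cH=L^2(\Sigma,dVol_{h_0})$, with scalar product $(\cdot|\cdot)$ and norm $\|\cdot\|$. We use the slow time $t$, the physical time being $Tt$, and consider
\begin{equation}\label{KG}
(T^{-1}\partial_t-\ii V_t)\rho_t(T^{-1}\partial_t-\ii V_t)\phi+a_t\phi=0 .
\end{equation}
Here $V$ and $\rho>0$ are real functions with $V,\rho,\rho^{-1}$ bounded, and $a_t$ is a formally selfadjoint differential operator with principal symbol $\rho_th_t^{jk}\xi_j\xi_k$. All coefficients are smooth on $I\times\Sigma$. There are two main cases.

(a) The Klein-Gordon equation with slowly varying spatial metric $h_t$, electric potential $V_t$, magnetic potential $A_t$ and squared mass $m_t(x)$. Here
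\[
\rho_t=|h_t|^{1/2}|h_0|^{-1/2},\qquad (u|a_tu)=\int_\Sigma\big(|(d-\ii A_t)u|_{h_t}^2+m_t|u|^2\big)dVol_{h_t}.
\]

(b) The equation studied in \cite{DG}, where the volume factor is removed by a conjugation before time is rescaled. Here $\rho=1$ and $a_t$ is the operator $a(t)$ of \cite[Subsect. 3.1]{DG}.

\subsection{Cauchy evolution}
On $\cD=\coinf(\Sigma)\otimes\cc^2$ we define the generator, the charge and the energy by
\[
H_t=\begin{pmatrix}V_t&\rho_t^{-1}\\ a_t&V_t\end{pmatrix},\quad q(f,g)=(f_0|g_1)+(f_1|g_0),\quad E_t(f,g)=q(f,H_tg).
\]
The forms $q$ and $E_t$ are hermitian, and
\begin{equation}\label{energy}
E_t(f)=\|\rho_t^{1/2}(H_tf)_0\|^2+(f_0|p_tf_0),\qquad p_t=a_t-\rho_tV_t^2 .
\end{equation}
For $f(t)=(\phi,\rho_t((\ii T)^{-1}\partial_t-V_t)\phi)$, equation \eqref{KG} reads
\begin{equation}\label{evol}
f'(t)=\ii TH_tf(t).
\end{equation}
By global hyperbolicity its evolution $U_T(t,s)$ is a bijection of $\cD$. It preserves $q$, and $\frac{d}{dt}E_t(f(t))=E_t'(f(t))$. The same facts hold if the coefficients are frozen at a given time.

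\subsection{Quasi-free states}
A gauge invariant quasi-free state of the charged field is determined by its covariances on a Cauchy surface. These are hermitian forms $\lambda^\pm\geq0$ on $\cD$ with $\lambda^+-\lambda^-=q$, see \cite[Sect. 2]{DG}. A state with covariances $\lambda^\pm$ at time $-1$ has covariances $f\mapsto\lambda^\pm(U_T(-1,1)f)$ at time $1$.

\section{Adiabatic limits of vacuum states}\label{s3}
\subsection{Assumptions}
Our basic hypothesis is that for $t\in I$, $f\in\cD$:
\[
(E)\qquad E_t(f)\geq0,\qquad |E_t^{(k)}(f)|\leq C\big(E_t(f)+\|f_0\|^2\big),\quad k=1,2.
\]
The norms $(E_t(f)+\|f_0\|^2)^{1/2}$ are then uniformly equivalent. We fix one of them and denote by $\cE$ the completion of $\cD$. By \eqref{energy}, $\cE=\Dom p_t^{1/2}\oplus\cH$. The forms $q$ and $E_t^{(k)}$, $k\leq 2$, are uniformly bounded on $\cE$. By density $t\mapsto E_t$ is weakly $C^2$ on $\cE$, hence $C^1$ in norm.

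The gap condition $(P)$ of \cite{DG} is $p_t\geq c>0$. We only exclude zero modes:
\[
(P_0)\qquad E_t(f)>0\quad\hbox{for }t\in I,\ 0\neq f\in\cE .
\]
Conditions $(E)$ and $(P_0)$ are assumed throughout. In Thm. \ref{main} we also use the relative bound
\[
(R)\qquad |E_t^{(k)}(f)|\leq\gamma E_t(f),\quad k=1,2,3,\quad t\in I,\ f\in\cD .
\]

\begin{remark}\label{compare}
Hypothesis $(H)$ of \cite{DG} includes the boundedness of $h,V,A,m$ and all their time derivatives with respect to $h_0$. In case (a), $(H)$ and $E_t\geq0$ give the bounds in $(E)$ for every $k$, with $\cE=H^1(\Sigma)\oplus\cH$. Then $(P)$ implies $(R)$, and no condition like $(D)$ is needed. The same is true in case (b) if the spatial gradients of $\partial_t^k\log(|h_t|/|h_0|)$ are bounded.

In any event the hypotheses of \cite[Thm. 3.4]{DG} imply $(E)$. Indeed the first part of $(D)$ says that $a_t^{(k)}a_t^{-1}$ is bounded for $k=1,2$, which gives $\pm a_t^{(k)}\leq Ca_t$ by interpolation.
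\end{remark}

\begin{example}\label{massless}
Consider case (a) under $(H)$. If $A=V=0$ and $m\geq0$ is constant, then $(R)$ holds with $\gamma$ independent of $m$. For $m=0$ and $\Sigma$ connected, $(P_0)$ means that $\Sigma$ has infinite volume. More generally, by the Cauchy-Schwarz inequality $(R)$ holds if $m_t\geq0$ and, as quadratic forms,
\[
\rho_tV_t^2\leq\theta a_t\ \hbox{ with }\theta<1,\qquad |A_t^{(k)}|_{h_0}^2+|V_t^{(k)}|^2+|m_t^{(k)}|\leq Ca_t,\quad k=1,2,3.
\]
\end{example}

\subsection{Energy spaces}
Let $\cE_t\supset\cE$ be the completion of $\cE$ for the norm $E_t(f)^{1/2}$. The \emph{dual energy} of $f\in\cE$ is
\[
N_t(f)=\sup_{0\neq g\in\cD}\frac{|q(g,f)|^2}{E_t(g)}\in[0,+\infty].
\]
The following proposition is proved in Subsect. \ref{s41}.

\begin{proposition}\label{basic}\leavevmode
\begin{enumerate}
\item $H_t$ is essentially selfadjoint on $\cD$ in $\cE_t$. Its closure is again denoted by $H_t$.
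\item For real $\tau\neq0$ the map $\tau q-\ii E_t:\cE\to\cE^*$ has an inverse $K_t(\tau)$, bounded locally uniformly in $(t,\tau)$. On $\cE$ one has
\[
R_t(\tau):=(\tau-\ii H_t)^{-1}=K_t(\tau)q .
\]
\item Let $f\in\cE$ with $N_t(f)<\infty$. Then $\|f\|_\cE^2\leq C(E_t(f)+N_t(f))$. There is $v\in\Dom H_t$ with $H_tv=f$, $E_t(v)=N_t(f)$ and
\[
q(g,f)=E_t(g,v),\quad q(g,R_t(\tau)f)=E_t(g,R_t(\tau)v),\qquad g\in\cE .
\]
\end{enumerate}
\end{proposition}

\subsection{Vacuum states}
Let $\nu_{t,f}$ be the spectral measure of $f\in\cE_t$ for $H_t$, and
\[
\mu_t(f)=\int|\omega|^{-1}d\nu_{t,f}(\omega)\in[0,+\infty].
\]
We say that \emph{the vacuum exists at time $t$} if $\mu_t(f)<\infty$ and $q(f)=\int\omega^{-1}d\nu_{t,f}$ for all $f\in\cD$. Its covariances are
\begin{equation}\label{vac}
\lambda_t^{\pm,{\rm vac}}(f)=\int_{\pm\omega>0}|\omega|^{-1}d\nu_{t,f}(\omega)=\tfrac12\big(\mu_t(f)\pm q(f)\big).
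\end{equation}
Under $(P)$ they equal $\pm q\one_{\rr^\pm}(H_t)$, as in \cite{DG}. If $V=0$ and $\rho=1$, then
\begin{equation}\label{muflat}
\mu_t(f)=\|a_t^{1/4}f_0\|^2+\|a_t^{-1/4}f_1\|^2 .
\end{equation}
By Prop. \ref{basic} (3) we have
\begin{equation}\label{moment}
\int\omega^{-2}d\nu_{t,f}(\omega)\leq N_t(f),
\end{equation}
and the vacuum exists at time $t$ under the infrared condition
\[
(IR)_t\qquad N_t(f)<\infty\quad\hbox{for all }f\in\cD .
\]
This condition holds if $p_t$ is bounded below by a positive continuous function, which is the infrared hypothesis of \cite[Sect. 5]{DG}. By Hardy's inequality it holds for the massless field on $\rr^d$, $d\geq3$, with any metric uniformly equivalent to the Euclidean one.

\subsection{Adiabatic limits}
By \eqref{vac} and conservation of charge, the evolved initial vacuum and the final vacuum differ by
\[
\lambda_{-1}^{\pm,{\rm vac}}(U_T(-1,1)f)-\lambda_1^{\pm,{\rm vac}}(f)=\tfrac12\Delta_T(f),
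\]
where
\[
\Delta_T(f)=\mu_{-1}(U_T(-1,1)f)-\mu_1(f).
\]
By polarization, the weak adiabatic limit of the initial vacuum is the final vacuum if and only if $\Delta_T(f)\to0$ for all $f\in\cD$. Our main result is the following.

\begin{theorem}\label{main}
Assume $(E)$, $(P_0)$ and $(R)$. There is a constant $C$, depending only on $\gamma$, such that for all $T>0$ and all $f\in\cD$ with $\mu_1(f)<\infty$:
\begin{equation}\label{sharp}
|\Delta_T(f)|\leq C\int\frac{d\nu_{1,f}(\omega)}{|\omega|(1+T|\omega|)} .
\end{equation}
In particular $\Delta_T(f)\to0$ as $T\to+\infty$, and $|\Delta_T(f)|\leq CT^{-1}N_1(f)$. Hence the adiabatic limit of the initial vacuum is the final vacuum whenever these two states exist.
\end{theorem}

The weight $(1+T|\omega|)^{-1}$ is optimal for both small and large $T|\omega|$, see Subsect. \ref{s45}. Condition $(R)$ fails when a gap opens or closes. For this situation we have:

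\begin{theorem}\label{switch}
Assume $(E)$ and $(P_0)$. Then $\Delta_T(f)\to0$ for every $f\in\cD$ such that
\begin{equation}\label{irbound}
\sup_{T\geq1,\ t\in I}N_t(U_T(t,1)f)<\infty .
\end{equation}
In each of the following cases \eqref{irbound} holds for all $f\in\cD$, so that the vacuum exists at all times and the adiabatic limit of the initial vacuum is the final vacuum.
\begin{enumerate}
\item $(IR)_1$ holds and $E_t'\leq\gamma E_t$ for some $\gamma\geq0$.
\item $V=0$ and $a_t=b_t+m(t)\rho_t$, where $b_t\geq0$, $\coinf(\Sigma)\subset\Dom b_1^{-1/2}$, and $m\geq0$ is a smooth function of $t$ alone. Moreover, with $\beta_t=\rho_t'/\rho_t$ and some $\gamma\geq0$,
\[
b_t'\leq\gamma b_t,\qquad m'\geq-\gamma m,\qquad \beta_tb_t\beta_t\leq\gamma b_t .
\]
\end{enumerate}
\end{theorem}

By Remark \ref{compare}, case (1) contains \cite[Thm. 3.4]{DG}. It also allows any nonincreasing $m_t(x)\geq0$ together with a variation of the metric as in Example \ref{massless}. Case (2) allows a homogeneous mass to be switched on while the metric varies; its last condition is automatic if $\rho_t$ does not depend on $x$. Together the two cases contain \cite[Thm. 5.7]{DG}, without separability or any assumption on the spectral type.

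The restriction to homogeneous masses in (2) cannot be dropped.

\begin{theorem}\label{counter}
There is $m\in C^\infty(\rr\times\rr^3)$, bounded with all derivatives, such that
\[
\partial_tm\geq0,\quad m_t=0\ \ (t\leq-1),\quad \inf_xm_t(x)>0\ \ (t>-1),\quad m_t=m_1\ \ (t\geq1),
\]
and such that for the equation $(T^{-2}\partial_t^2-\Delta+m)\phi=0$ and some $f\in\cD$:
\[
\limsup_{T\to+\infty}\Delta_T(f)=+\infty .
\]
\end{theorem}

In this example $(E)$, $(P_0)$ and all the conditions $(IR)_t$ hold, and there is a gap at every time $t>-1$. For the reversed switching $m_{-t}$ the adiabatic limit is the vacuum, by Thm. \ref{switch} (1).

\section{An adiabatic theorem without a gap}\label{s4}
\subsection{Proof of Prop. \ref{basic}}\label{s41}
We drop the index $t$.

(1) The frozen evolution preserves $\cD$ and $E$ and is differentiable on $\cD$. It extends to a unitary group on $\cE_t$, and \cite[Thm. VIII.10]{RS} applies.

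(2) Let $(\tau q-\ii E)u=F$. Pairing with $u$ and taking imaginary parts gives $E(u)\leq\|F\|_{\cE^*}\|u\|_\cE$. The vector $g=(0,u_0)$ satisfies
\begin{equation}\label{test}
q(g,u)=\|u_0\|^2,\qquad \|g\|_\cE\leq C\|u_0\|,
\end{equation}
so pairing with $g$ gives $|\tau|\|u_0\|\leq C(E(u)^{1/2}+\|F\|_{\cE^*})$. Hence $\|u\|_\cE\leq C(1+\tau^{-2})\|F\|_{\cE^*}$. The adjoint map $-(-\tau q-\ii E)$ obeys the same bound, so $K(\tau)$ exists and $K(\tau)^*=-K(-\tau)$. If $u=K(\tau)qf$, pairing with $Hg$ for $g\in\cD$ gives $E((\tau+\ii H)g,u)=E(g,f)$. By (1) this means $u=R(\tau)f$.

(3) By density $|q(g,f)|^2\leq N(f)E(g)$ for $g\in\cE$. With \eqref{test} this gives $\|f_0\|^2\leq CN(f)$, hence the first claim. The Riesz lemma gives $v\in\cE_t$ with $q(g,f)=E(g,v)$ and $E(v)=N(f)$. For $g\in\cD$ we have $E(Hg,v)=q(Hg,f)=E(g,f)$, so $Hv=f$. Finally
\[
q(g,R(\tau)f)=-q(R(-\tau)g,f)=-E(R(-\tau)g,v)=E(g,R(\tau)v).
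\]
This completes the proof. \qed

\subsection{An exact identity}
From now on $f(t)=U_T(t,1)f$ with $f\in\cD$. We extend the coefficients to $t\in\rr$ by freezing them at $\pm1$ for $\pm t\geq1$. Then $f(\cdot)$ extends to a solution of \eqref{evol} in $C^1(\rr;\cE)$. Outside $I$ its energy is constant, so \eqref{energy} and $f_0'=\ii T(H_tf)_0$ give
\begin{equation}\label{growth}
\|f(t)\|_\cE\leq C\big(1+T(|t|-1)\big)\|f(\pm1)\|_\cE,\qquad\pm t\geq1 .
\end{equation}
We set
\begin{equation}\label{G}
G_t(\tau)=E_t(R_t(\tau)f(t))=\int\frac{d\nu_{t,f(t)}(\omega)}{\tau^2+\omega^2},
\end{equation}
so that
\begin{equation}\label{muG}
\mu_t(f(t))=\frac2\pi\int_0^\infty G_t(\tau)d\tau .
\end{equation}
For $\delta>0$ and $\Omega\subset\{(s,t):s<t\}$ let
\[
J_\delta(\Omega)=T\Re\iint_\Omega\e^{-T\delta(t-s)}\frac{E_t-E_s}{t-s}(f(s),f(t))\,ds\,dt .
\]
Up to a null set, the integrand vanishes outside the four regions
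\[
\begin{array}{ll}
\Omega_0=\{-1<s<t<1\},&\Omega_-=\{s<-1<t<1\},\\[1mm]
\Omega_\infty=\{s<-1,\ t>1\},&\Omega_+=\{-1<s<1<t\}.
\end{array}
\]
The integrals converge absolutely by \eqref{growth}, since $t\mapsto E_t$ is Lipschitz.

\begin{proposition}\label{identity}
For all $\delta,T>0$:
\[
\int_\delta^\infty\big(G_1(\tau)-G_{-1}(\tau)\big)d\tau=J_\delta(\Omega_0)+J_\delta(\Omega_-)+J_\delta(\Omega_+)+J_\delta(\Omega_\infty).
\]
\end{proposition}
\begin{proof}
For $r>0$, \eqref{evol} gives
\[
\frac{d}{ds}q(f(s),f(s+r))=\ii T(E_{s+r}-E_s)(f(s),f(s+r)).
\]
For $\pm s$ large, $q(f(s),f(s+r))$ equals $Q_\pm(Tr)$, where
\[
Q_\pm(r)=q(f(\pm1),\e^{\ii rH_{\pm1}}f(\pm1)).
\]
Therefore
\begin{equation}\label{twotime}
\Im Q_+(Tr)-\Im Q_-(Tr)=T\Re\int_\rr(E_{s+r}-E_s)(f(s),f(s+r))ds .
\end{equation}
Let $\nu_\pm=\nu_{\pm1,f(\pm1)}$. Since $Q_\pm(0)$ is real and $\partial_rQ_\pm=\ii\int\e^{\ii r\omega}d\nu_\pm$, we have $\Im Q_\pm(r)=\int\omega^{-1}\sin(r\omega)d\nu_\pm$. The Laplace transform of this function is $G_{\pm1}(\tau)$. We multiply \eqref{twotime} by $T\e^{-T\tau r}$ and integrate over $r>0$ and then over $\tau>\delta$.
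\end{proof}

\subsection{Integration by parts}
By Prop. \ref{basic} (2) we have $R_t'=B_tR_t$ on $\cE$, where $B_t=\ii K_t(\tau)E_t'$. Since $\ii R_tH_t=\tau R_t-1$ on $\cD$, the function $u(t)=R_t(\tau)f(t)$ belongs to $C^1(I;\cE)$ and satisfies
\begin{equation}\label{key}
Tf=(T\tau-\partial_t+B_t)u .
\end{equation}

\begin{lemma}\label{interior}
Let $\tau=\delta>0$ and let $|\cdot|$ be a continuous norm on $\cE$. Let $k(s,t)$, $(s,t)\in\overline{\Omega}_0$, be forms with $k(t,t)=E_t'$. Assume that $k,\partial_sk,\partial_tk,\partial_s\partial_tk$ are weakly continuous, and that they and $B_t$ are bounded by $M$ for the norm $|\cdot|$. Then
\[
\Big|T\Re\iint_{\Omega_0}\e^{-T\delta(t-s)}k(s,t)(f(s),f(t))\,ds\,dt-\delta\int_IE_t'(u(t))dt\Big|\leq\frac{C}{T}\sup_I|u|^2,
\]
where $C$ depends only on $M$.
\end{lemma}
\begin{proof}
Let $\lambda=T\delta$ and $U=\sup_I|u|$. For $g\in\cE$, \eqref{key} gives
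\[
T\int_s^1\e^{-\lambda(t-s)}k(s,t)(g,f(t))dt=E_s'(g,u(s))+L_s(g),
\]
where
\begin{align*}
L_s(g)={}&-\e^{-\lambda(1-s)}k(s,1)(g,u(1))\\
&+\int_s^1\e^{-\lambda(t-s)}\big(\partial_tk(s,t)(g,u(t))+k(s,t)(g,B_tu(t))\big)dt .
\end{align*}
Since $\int_0^\infty\lambda\e^{-\lambda r}dr=1$, we have in the norm dual to $|\cdot|$, uniformly in $\lambda$:
\[
|L_s|\leq CU,\qquad\int_I\big(\lambda|L_s|+|\partial_sL_s|\big)ds\leq CU .
\]
Inserting \eqref{key} for $f(s)$ and integrating by parts in $s$ gives $|\int_IL_s(f(s))ds|\leq CT^{-1}U^2$. Again by \eqref{key},
\[
\Re E_s'(f,u)=\delta E_s'(u)+\frac1T\Re E_s'(B_su,u)+\frac1{2T}\Big(E_s''(u)-\frac{d}{ds}\big[E_s'(u)\big]\Big).
\]
As $E_s''=(\partial_sk+\partial_tk)(s,s)$ is bounded by $2M$, integration over $I$ completes the proof.
\end{proof}

We do not assume that $E_t'$ vanishes at $t=\pm1$. The next lemma controls the resulting boundary terms.

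\begin{lemma}\label{corner}
Let $H$ be a selfadjoint operator and $X$ a bounded hermitian form on a Hilbert space. There is an absolute constant $C$ such that for all $\delta>0$ and all $g$:
\[
\Big|\Re\int_\delta^\infty X\big((\tau+\ii H)^{-1}g,(\tau-\ii H)^{-2}g\big)d\tau\Big|\leq C\|X\|\,\|(\delta-\ii H)^{-1}g\|^2 .
\]
\end{lemma}
\begin{proof}
By the spectral theorem and dominated convergence we may assume that $H$ has finite spectrum. We normalize $\|X\|=\|(\delta-\ii H)^{-1}g\|=1$ and set $g_<=\one_{[-\delta,\delta]}(H)g$. For $\tau\geq\delta$ and $j=1,2$,
\[
\|(\tau\pm\ii H)^{-j}g\|\leq\tau^{1-j},\qquad\|(\tau\pm\ii H)^{-j}g_<\|\leq\sqrt2\,\delta\tau^{-j}.
\]
The terms containing $g_<$ thus contribute at most $C\int_\delta^\infty\delta\tau^{-2}d\tau=C$, and we may assume $g_<=0$. Then $\|H^{-1}g\|\leq\sqrt2$ and the integrand is bounded by $2/\delta$ for all $\tau\geq0$. So we may replace the lower limit of integration by $0$. Call the resulting integral $Z$.

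Decompose $g=\sum g_\omega$ into eigenvectors. Then $2\Re Z=\sum c(\omega,\xi)X(g_\omega,g_\xi)$, where
\begin{align*}
c(\omega,\xi)&=\int_0^\infty\frac{d\tau}{(\tau-\ii\omega)(\tau-\ii\xi)^2}+\int_0^\infty\frac{d\tau}{(\tau+\ii\omega)^2(\tau+\ii\xi)}\\
&=-\frac1{\omega\xi}+\int_\rr\frac{d\tau}{(\tau-\ii\omega)(\tau-\ii\xi)^2}.
\end{align*}
Here we integrated the second term by parts and changed $\tau$ to $-\tau$. By residues the last integral is $0$ if $\omega\xi>0$, and $-2\pi\ii\,{\rm sgn}(\omega)(|\omega|+|\xi|)^{-2}$ otherwise. With $g_\pm=\one_{\rr^\pm}(H)g$ we obtain
\[
2\Re Z=-X(H^{-1}g)+4\pi\Im\int_0^\infty X(\e^{-r|H|}g_+,\e^{-r|H|}g_-)\,r\,dr .
\]
We conclude by the Cauchy-Schwarz inequality, since $\int_0^\infty\|\e^{-r|H|}g_\pm\|^2r\,dr=\frac14\|H^{-1}g_\pm\|^2$.
\end{proof}

\subsection{Proof of Thm. \ref{main}}
All constants in this proof depend only on $\gamma$. By $(R)$ the norms $E_t^{1/2}$ are uniformly equivalent to $|\cdot|:=E_1(\cdot)^{1/2}$, and $E_t$ is weakly $C^3$ on $I$.

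\emph{Step 1: uniform bounds.} If $X$ is a bounded form and $w=K_t(\tau)Xg$, then $E_t(w)\leq|X(w,g)|$. We apply this to $X=E_t',E_t''$ and use $B_t'=B_t^2+\ii K_tE_t''$. It follows that $B_t$ and $B_t'$ are bounded for $|\cdot|$, uniformly in $t$ and $\tau$. So is $\tau R_t(\tau)$, by the spectral theorem.

By \eqref{key} we have $u'=\ii TH_tu+B_tu$. Since $H_t$ is selfadjoint,
\[
|\partial_tG_t(\tau)|=|E_t'(u)+2\Re E_t(u,B_tu)|\leq3\gamma G_t(\tau).
\]
Hence
\begin{equation}\label{Gbound}
G_t(\tau)+|u(t)|^2\leq CG_1(\tau),\qquad t\in I,\ \tau>0 .
\end{equation}
We now take $\delta=T^{-1}$ and show that each of the four terms in Prop. \ref{identity} is $O(\delta G_1(\delta))$. Note that $G_1$ is decreasing.

\emph{Step 2: the region $\Omega_0$.} We apply Lemma \ref{interior} to
\[
k(s,t)=\frac{E_t-E_s}{t-s}=\int_0^1E'_{s+\theta(t-s)}d\theta .
\]
By $(R)$ and \eqref{Gbound}, both the main term and the error are $O(\delta G_1(\delta))$.

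\emph{Step 3: the region $\Omega_\infty$.} In the remaining regions we write
\[
\frac{\e^{-T\delta(t-s)}}{t-s}=T\int_\delta^\infty\e^{-T\tau(t-s)}d\tau .
\]
The integral over $s<-1$ is then explicit:
\[
w:=T\int_{-\infty}^{-1}\e^{T\tau(s+1)}f(s)ds=(\tau+\ii H_{-1})^{-1}f(-1),\qquad|w|^2\leq CG_1(\tau).
\]
In the same way the integral over $t>1$ gives $R_1(\tau)f$. Thus
\[
J_\delta(\Omega_\infty)=\Re\int_\delta^\infty\e^{-2T\tau}(E_1-E_{-1})(w,R_1(\tau)f)d\tau=O(\delta G_1(\delta)).
\]

\emph{Step 4: the regions $\Omega_\pm$.} With $X_t=E_t-E_{-1}$ we have $J_\delta(\Omega_-)=\Re\int_\delta^\infty Z(\tau)d\tau$, where by \eqref{key}
\begin{align*}
Z(\tau)&=T\int_I\e^{-T\tau(t+1)}X_t(w,f(t))dt\\
&=-\e^{-2T\tau}X_1(w,u(1))+\int_I\e^{-T\tau(t+1)}Y_t(w,u(t))dt .
\end{align*}
Here $Y_t=E_t'+X_t(\cdot,B_t\cdot)$. The forms $Y_t,Y_t'$ are uniformly bounded for $|\cdot|$, and $Y_{-1}=E_{-1}'$.

We integrate by parts once more. The function $\hat u=R_t(\tau)u$ satisfies
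\[
Tu=(T\tau-\partial_t)\hat u+B_t\hat u+R_tB_tu ,
\]
and $|\hat u|$, $|B_t\hat u|$, $|R_tB_tu|$ are bounded by $C\tau^{-1}G_1(\tau)^{1/2}$. For $T\tau\geq1$ this gives
\[
Z(\tau)=T^{-1}E_{-1}'\big(w,(\tau-\ii H_{-1})^{-2}f(-1)\big)+O\big((T\tau)^{-2}G_1(\tau)\big).
\]
The integral of the remainder over $\tau>\delta$ is $O(\delta G_1(\delta))$. So is the real part of the integral of the first term, by Lemma \ref{corner} and \eqref{Gbound}.

The substitution $t\to-t$, $q\to-q$ exchanges $\Omega_-$ and $\Omega_+$ and changes the sign of $J_\delta$. Hence $J_\delta(\Omega_+)=O(\delta G_{-1}(\delta))=O(\delta G_1(\delta))$.

\emph{Step 5: conclusion.} By \eqref{muG}, \eqref{Gbound} and Prop. \ref{identity},
\[
|\Delta_T(f)|\leq C\int_0^\delta G_1(\tau)d\tau+C\delta G_1(\delta)\leq2C\int\frac1{|\omega|}\arctan\frac1{T|\omega|}\,d\nu_{1,f}(\omega).
\]
This proves \eqref{sharp}. The other claims follow by dominated convergence and \eqref{moment}. \qed

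\subsection{Optimality}\label{s45}
In case (a) let $(\Sigma,h_0)$ be compact, of dimension $d$ and volume $1$. Take $h_t=\e^{4t/d}h_0$, $A=V=0$ and $m=\omega^2$ with $\omega>0$. Then $\rho_t=\e^{2t}$, and $(R)$ holds with $\gamma$ independent of $\omega$. On spatially constant data $H_t^2=\omega^2$, and $z=((\rho_t\omega)^{1/2}f_0,(\rho_t\omega)^{-1/2}f_1)\in\cc^2$ satisfies
\[
\mu_t(f(t))=|z(t)|^2,\qquad z'=\begin{pmatrix}1&\ii T\omega\\ \ii T\omega&-1\end{pmatrix}z .
\]
For $z(1)=(1,0)$ and $\xi^2=T^2\omega^2-1$ we find $\mu_1(f)=1$ and
\[
\Delta_T(f)=-\frac{\sin4\xi}{\xi}+\frac{2\sin^22\xi}{\xi^2}.
\]
Thus $\Delta_T(f)\to\e^{-4}-1$ as $T\omega\to0$, and $\limsup_{T\omega\to\infty}T\omega|\Delta_T(f)|=1$.

\section{Further results when the mass is switched on or off}\label{s5}
\subsection{Convergence under the infrared bound}
We prove the first claim of Thm. \ref{switch}. Assume \eqref{irbound}; constants may now depend on $f$. By Prop. \ref{basic} (3), $|\frac{d}{dt}E_t(f(t))|\leq C(E_t(f(t))+1)$. Hence $\|f(t)\|_\cE\leq C$ for $t\in I$ and $T\geq1$.

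This time the frequency cutoff $\delta$ will not depend on $T$, and we will average over it. Fix $0<\epsilon<1/3$ and let $\delta\in[\epsilon^2,\epsilon]$. The symbol $O_\epsilon$ denotes bounds which may depend on $\epsilon$ but are uniform in $\delta$ and $T$.

\emph{Step 1: reduction to a single time integral.} By \eqref{moment} and \eqref{G} we have $G_t(\tau)\leq C$, so the range $\tau<\delta$ contributes $O(\delta)$ to \eqref{muG}. By \eqref{growth} the regions $\Omega_\pm,\Omega_\infty$ contribute at most
\[
CT\int_0^\infty\e^{-T\delta r}(1+Tr)^2r\,dr=O_\epsilon(T^{-1}).
\]
In $\Omega_0$ we can replace $(E_t-E_s)/(t-s)$ by $E_t'$ with an error $O_\epsilon(T^{-1})$, since the difference is $O(t-s)$ on $\cE$. Lemma \ref{interior} with $k(s,t)=E_t'$ and the norm of $\cE$ now gives
\begin{equation}\label{flux}
|\Delta_T(f)|\leq C\delta+\delta\Big|\int_IE_t'(R_t(\delta)f(t))dt\Big|+O_\epsilon(T^{-1}).
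\end{equation}
Write $R_t(\pm\delta)f(t)=\pm y+\ii z$, where
\[
y=\delta(\delta^2+H_t^2)^{-1}f(t),\qquad z=H_t(\delta^2+H_t^2)^{-1}f(t).
\]
Both vectors are $O_\epsilon(1)$ in $\cE$, and \eqref{key} for $\tau=\pm\delta$ gives $y'=\ii T\delta z+O_\epsilon(1)$. Therefore
\[
2\Re E_t'(y,\ii z)=(T\delta)^{-1}\frac{d}{dt}\big[E_t'(y)\big]+O_\epsilon(T^{-1}),
\]
and the integrand in \eqref{flux} can be replaced by $E_t'(y)+E_t'(z)$.

\emph{Step 2: use of positivity.} Let $S_t(\delta)=E_t(y)$. By Prop. \ref{basic} (3) and the spectral theorem,
\[
E_t(y),\ E_t(z),\ \delta^2N_t(y)\leq N_t(f(t)),\qquad\delta^2N_t(z)=S_t(\delta).
\]
So for $w\in\{y,z\}$ we have
\begin{equation}\label{yz}
E_t(w)\leq C,\qquad\delta^2N_t(w)\leq C,\qquad\delta^2E_t(w)N_t(w)\leq CS_t(\delta).
\end{equation}
We now argue as for Glaeser's inequality \cite{Gl}. For fixed $w$ and $0<r\leq d:=1-|t|$, Taylor's formula and $E_{t\pm r}(w)\geq0$ give
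\[
|E_t'(w)|\leq r^{-1}E_t(w)+Cr\big(E_t(w)+N_t(w)\big).
\]
Choosing $r=\min(d,(E_t(w)/N_t(w))^{1/2})$ for $w\neq0$ and using \eqref{yz}, we get
\[
\delta|E_t'(w)|\leq C\big(S_t(\delta)^{1/2}+\delta/d\big).
\]
For $d\leq\delta^2$ we use instead $\delta|E_t'(w)|\leq C\delta\|w\|_\cE^2\leq C/\delta$. We arrive at
\begin{equation}\label{beforeav}
|\Delta_T(f)|\leq C\delta\log(1/\delta)+C\int_IS_t(\delta)^{1/2}dt+O_\epsilon(T^{-1}).
\end{equation}

\emph{Step 3: averaging.} By \eqref{moment},
\[
\int_0^\infty S_t(\delta)\frac{d\delta}\delta=\iint\frac{\delta\,d\delta}{(\delta^2+\omega^2)^2}\,d\nu_{t,f(t)}(\omega)\leq\tfrac12N_t(f(t))\leq C .
\]
We integrate \eqref{beforeav} against the probability measure $d\delta/(\delta\log(1/\epsilon))$ on $[\epsilon^2,\epsilon]$. The Cauchy-Schwarz inequality yields
\[
\limsup_{T\to+\infty}|\Delta_T(f)|\leq C\epsilon\log(1/\epsilon)+C(\log(1/\epsilon))^{-1/2}.
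\]
Letting $\epsilon\to0$ proves the claim. \qed

\subsection{Energy estimates}
We complete the proof of Thm. \ref{switch} by checking \eqref{irbound}.

\emph{Case} (1). For $g\in\cD$, Gronwall's inequality gives $E_1(U_T(1,t)g)\leq\e^{2\gamma}E_t(g)$. Since $q(g,f(t))=q(U_T(1,t)g,f)$, we obtain $N_t(f(t))\leq\e^{2\gamma}N_1(f)$.

\emph{Case} (2). We use a non-separable variant of the weighted energies of \cite[Subsect. 5.1]{DG}. For $\eta>0$ let $r_t=(b_t+\eta)^{-1}$ and, along the solution,
\[
F(t)=(f_0|\rho_tf_0)+m(t)(\rho_tf_0|r_t\rho_tf_0)+(f_1|r_tf_1).
\]
By $(E)$ the function $\beta_t$ is bounded, and $b_t$ is $C^1$ as a form on a fixed domain. Thus $r_t'=-r_tb_t'r_t\geq-\gamma r_t$. Moreover $\beta_t(b_t+\eta)\beta_t\leq C(b_t+\eta)$, which by duality gives $\beta_tr_t\beta_t\leq Cr_t$, with $C$ independent of $\eta$. The terms of $F'$ in which the derivative falls on a coefficient are therefore bounded below by $-CF$.

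For the other terms we use $f_0'=\ii T\rho_t^{-1}f_1$, $f_1'=\ii T(b_t+m\rho_t)f_0$ and $r_tb_t=1-\eta r_t$. They add up to $2T\eta\Im(f_1|r_tf_0)$, which is $O(T\eta^{1/2}F)$. Hence
\[
F(t)\leq\e^{C(1+T\eta^{1/2})}F(1),\qquad t\in I.
\]
By the hypothesis on $b_1$, $F(1)$ stays bounded as $\eta\to0$. Finally, for $g\in\cD$,
\[
|q(g,f(t))|^2\leq\big(E_t(g)+\eta\|g_0\|^2\big)F(t).
\]
Letting $\eta\to0$ at fixed $T$ gives \eqref{irbound}. \qed

\subsection{Proof of Thm. \ref{counter}}
We use a mass term containing a potential well which widens as the mass tends to zero. Followed backwards in time, part of the solution stays in the ground state of the well, and its momentum becomes small compared with its frequency. If the remaining mass is then removed quickly, the massless vacuum norm of this part is large. Baire's theorem produces a single smooth switching for which this happens along a sequence $T\to+\infty$. For a similar use of Baire's theorem for wave equations, see \cite{GG}.

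\subsubsection{The family of masses}
Fix a smooth radial function $W\geq0$ on $\rr^3$, nondecreasing in $|x|$, equal to $0$ for $|x|\leq1$ and to a constant larger than $\pi^2$ for $|x|\geq2$. By the min-max principle, the bottom of the spectrum of $-\Delta+W$ is an isolated eigenvalue $e_0>0$. It is simple, with a real normalized eigenfunction $\psi$.

Let $\Lambda=x\cdot\nabla+3/2$. Since $\Lambda\psi\perp\psi$, there is a real $\zeta\in H^2(\rr^3)$ with
\[
(-\Delta+W-e_0)\zeta=\Lambda\psi .
\]
Both $\psi$ and $\zeta$ are Schwartz functions, because $W-e_0$ is a positive constant near infinity.

Let $\cK$ be the set of nondecreasing $\kappa\in C^\infty(\rr)$ equal to $0$ for $t\leq-1$ and to $1$ for $t\geq1$. With the $C^\infty$ topology it is a complete metric space. For $\kappa\in\cK$ we set
\[
\chi=\kappa(1-\log\kappa),\qquad m^\kappa_t(x)=\chi(t)^2+\kappa(t)^2W(\kappa(t)x),
\]
with $\chi=0$ where $\kappa=0$. Then $m^\kappa$ is nondecreasing in $t$ and $\chi^2\leq m^\kappa\leq C\chi^2$.

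For $k<n$ and $r>0$, Taylor's formula on $[t-r,t]$ and monotonicity give the Landau-Kolmogorov inequality
\[
|\kappa^{(k)}(t)|\leq C_n\big(r^{-k}\kappa(t)+r^{n-k}\|\kappa^{(n)}\|_\infty\big).
\]
Taking $r=\kappa(t)^{1/n}$ with $n$ large, we obtain
\begin{equation}\label{LK}
|\kappa^{(k)}|\leq C_{k,\epsilon}\kappa^{1-\epsilon}\qquad\hbox{for all }k\hbox{ and }0<\epsilon<1 .
\end{equation}
So every derivative of $m^\kappa$ is $O(\kappa^{2-\epsilon})$ on $\{\kappa>0\}$, uniformly in $x$. In particular $m^\kappa$ is smooth, and bounded with all derivatives.

Fix $g\in\coinf(\rr^3)$ with $(\psi|g)\neq0$, and let $f=(g,(1+e_0)^{1/2}g)$. We denote by $M_T(\kappa)$ the value of $\mu_{-1}(U_T(-1,1)f)$ for the mass $m^\kappa$. Note that $\mu_1(f)$ does not depend on $\kappa$.

\subsubsection{A density lemma}
\begin{lemma}\label{dense}
Let $\kappa\in\cK$ and $n\geq1$. There are $\kappa_\sigma\in\cK$ and $T_\sigma$ such that, as $\sigma\to0^+$,
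\[
\|\kappa_\sigma-\kappa\|_{C^n}\to0,\qquad T_\sigma\to+\infty,\qquad M_{T_\sigma}(\kappa_\sigma)\to+\infty .
\]
\end{lemma}
\begin{proof}
Choose $t_*$ with $\kappa(t_*)=\sigma$, and set
\[
\eta=\frac1{4n},\qquad T=T_\sigma=\sigma^{-1-\eta},\qquad\ell=\sigma^{2\eta},\qquad\chi_*=\sigma(1-\log\sigma).
\]
Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[0,+\infty[$. Then $\kappa_\sigma(t)=\kappa(t)\vartheta((t-t_*)/\ell)$ belongs to $\cK$. By \eqref{LK},
\[
\|\kappa_\sigma-\kappa\|_{C^n}\leq C\sigma^{3/4}\ell^{-n}=C\sigma^{1/4}.
\]
Below, $a_t$, $\mu_t$ and $f(t)$ refer to $\kappa_\sigma$, which equals $\kappa$ on $[t_*,1]$. Constants do not depend on $\sigma$.

\emph{Step 1: the vacuum norm stays bounded on $[t_*,1]$.} Let $L=\sigma^{\eta/4}$. On $[t_*,1]$ we have $|H_t|\geq\sigma$, and $|\partial_t^km^\kappa|\leq CL^{-1}m^\kappa$ for $k\leq3$. If a subinterval of length $L_1\leq L$ is rescaled to $I$, then $(R)$ holds with a fixed $\gamma$, and $T$ is replaced by $TL_1/2$.

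By Thm. \ref{main}, going backwards across such a subinterval multiplies $\mu_t(f(t))$ by at most $1+C(1+TL_1\sigma)^{-1}$. We cut $[t,1]$ into at most $2/L$ intervals of length $L$ and one shorter interval. Since $(TL^2\sigma)^{-1}=\sigma^{\eta/2}\leq1$, we obtain, using also \eqref{muflat},
\begin{equation}\label{mubound}
\mu_t(f(t))\leq C,\qquad\|f_0(t)\|\leq C\chi(t)^{-1/2},\qquad t\in[t_*,1].
\end{equation}

\emph{Step 2: the solution follows the ground state.} We work on $[t_*,1]$ and write $X\lesssim Y$ if $X\leq C_\epsilon\sigma^{-\epsilon}Y$ for every $\epsilon>0$. For a Schwartz function $v$ let $v_t(x)=\kappa(t)^{3/2}v(\kappa(t)x)$. With $\omega=(\chi^2+e_0\kappa^2)^{1/2}$ we have
\[
v_t'=\kappa'\kappa^{-1}(\Lambda v)_t,\qquad(a_t-\omega^2)v_t=\kappa^2((-\Delta+W-e_0)v)_t .
\]
The amplitudes $\alpha_0=\omega^{-1/2}\psi_t$ and $\alpha_1=-2\omega^{1/2}\kappa'\kappa^{-3}\zeta_t$ therefore satisfy
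\[
(a_t-\omega^2)\alpha_0=0,\qquad(a_t-\omega^2)\alpha_1=-(2\omega\partial_t+\omega')\alpha_0 .
\]
By \eqref{LK} we have $\omega+|\omega'|\lesssim\kappa$ and $\|\alpha_j^{(k)}\|\lesssim\kappa^{-1/2-j}$. Also $\|a_t^{1/4}\alpha_1\|\lesssim\kappa^{-1}$. Set
\[
\theta(t)=\int_1^t\omega(s)ds,\qquad\Phi_\pm=\e^{\pm\ii T\theta}(\alpha_0\pm\ii T^{-1}\alpha_1).
\]
Then
\[
\varrho_\pm:=(T^{-2}\partial_t^2+a_t)\Phi_\pm=T^{-2}\e^{\pm\ii T\theta}\big(\alpha_0''-(2\omega\partial_t+\omega')\alpha_1\pm\ii T^{-1}\alpha_1''\big).
\]
Since $T\kappa\geq\sigma^{-\eta}$, we get $\|\varrho_\pm\|\lesssim T^{-2}\kappa^{-1/2}$. For $F_\pm=(\Phi_\pm,(\ii T)^{-1}\Phi_\pm')$, \eqref{mubound} gives
\[
\Big|\frac{d}{dt}q(F_\pm(t),f(t))\Big|=T|(\varrho_\pm|f_0(t))|\lesssim(T\kappa)^{-1}\leq\sigma^\eta .
\]
The same bounds show that $F_\pm$ differs from $\e^{\pm\ii T\theta}(\omega^{-1/2}\psi_t,\pm\omega^{1/2}\psi_t)$ by a vector whose $\mu_t^{1/2}$ norm is $\lesssim(T\kappa)^{-1}$. The form $q$ is bounded by $1$ for this norm. Hence the quantities
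\[
c_\pm(t)=\omega^{-1/2}(\psi_t|f_1(t))\pm\omega^{1/2}(\psi_t|f_0(t))
\]
satisfy $|c_\pm(t_*)|=|c_\pm(1)|+o(1)$. By the choice of $f$, $c_-(1)=0$ and $c_+(1)$ is a nonzero constant. For small $\sigma$ we conclude that
\begin{equation}\label{overlap}
|(\psi_{t_*}|f_1(t_*))|\geq c\chi_*^{1/2},\qquad c>0 .
\end{equation}

\emph{Step 3: removing the remaining mass.} For $t\in[t_*-\ell,t_*]$ we have $\|a_t-a_{t_*}\|\leq C\chi_*^2$, while $a_{t_*}\geq\chi_*^2$. By \eqref{muflat},
\[
\Big|\frac{d}{dt}\mu_{t_*}(f(t))\Big|\leq2T\big|(f_1|a_{t_*}^{-1/2}(a_t-a_{t_*})f_0)\big|\leq CT\chi_*\,\mu_{t_*}(f(t)).
\]
Since $T\ell\chi_*=\sigma^\eta(1-\log\sigma)\to0$, this and \eqref{mubound} give $\|f_0(t)\|\leq C\chi_*^{-1/2}$ on this interval. Moreover $\|a_t\psi_{t_*}\|\leq C\chi_*^2$ and $f_1'=\ii Ta_tf_0$. So $(\psi_{t_*}|f_1(t))$ changes on this interval by at most $CT\ell\chi_*^{3/2}=o(\chi_*^{1/2})$.

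Both $-1$ and $t_*-\ell$ belong to the half-line on which $\kappa_\sigma=0$, and $\mu_{-1}(f(t))$ is constant there. Using \eqref{muflat}, \eqref{overlap} and $\|(-\Delta)^{1/4}\psi_{t_*}\|^2=C\sigma$, we obtain
\[
M_T(\kappa_\sigma)\geq\frac{|(\psi_{t_*}|f_1(t_*-\ell))|^2}{\|(-\Delta)^{1/4}\psi_{t_*}\|^2}\geq c_1\frac{\chi_*}\sigma=c_1(1-\log\sigma),\qquad c_1>0.
\]
This tends to $+\infty$.
\end{proof}

\subsubsection{End of the proof}
Fix $T$. The map $\kappa\mapsto m^\kappa$ is continuous from $\cK$ to $L^\infty$. By Duhamel's formula $\kappa\mapsto U_T(-1,1)f$ is then continuous with values in $H^1\oplus L^2$. By \eqref{muflat} and Fatou's lemma, $M_T$ is lower semicontinuous on $\cK$. The sets
\[
\{\kappa\in\cK:\ M_T(\kappa)>j\hbox{ for some }T>j\},\qquad j\geq1,
\]
are therefore open, and they are dense by Lemma \ref{dense}. The sets $\{\kappa\in\cK:\kappa(-1+1/j)>0\}$ are also open, and they are dense as one sees by taking convex combinations.

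By Baire's theorem the intersection of all these sets is dense in $\cK$. For every $\kappa$ in it, $m^\kappa$ has the properties stated in Thm. \ref{counter}. \qed

\end{document}
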